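\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amssymb, mathtools}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{ #1 \right\}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Lip}{\mathsf{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of concentration for random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of Vershynin's two concentration inequalities, convex and Euclidean,
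for a simple random tensor $x_1 \otimes \cdots \otimes x_d$ with independent factors in $\R^n$.
It retains the optimal dependence on $n$ and $d$.
The only inputs are the classical tail bounds for a single random vector.
From these, the binomial theorem and Minkowski's inequality show that the squared $L^p$ norm
of the deviation is at most $(n+Cp)^d - n^d$.
No truncation, maximal inequality or moment generating function is needed.
\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz function of a standard normal vector has subgaussian fluctuations whose size
does not depend on the dimension; see \cite{BLM, Ledoux} for background.
Two classical theorems carry this principle over to other product distributions,
at the price of restricting the function.
The first is Talagrand's \cite{Talagrand}; see also \cite[Section~4.2]{Ledoux}.

\begin{theorem}[Convex concentration] \label{thm: convex}
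Suppose that a random vector $x \in \R^n$ has independent, a.s.\ bounded coordinates.
Then every convex Lipschitz function $f$ on $(\R^n, \norm{\cdot}_2)$ satisfies
$$
\Prob{ \abs{f(x) - \E f(x)} > t } \le 2 \exp\Big( -\frac{c_0 t^2}{\norm{f}_\Lip^2} \Big),
\qquad t \ge 0,
$$
with a constant $c_0>0$ determined by the bound on the coordinates.
\end{theorem}

The second is a consequence of the Hanson--Wright inequality \cite[Theorem~2.1]{RV}.
It allows unbounded coordinates and concerns \emph{Euclidean functions} $f(x) = \norm{Ax}_H$,
where $A$ is a linear map into a Hilbert space $H$.
For such a function, $\norm{f}_\Lip$ is the operator norm $\norm{A}_\op$.
We write $\norm{A}_\HS$ for the Hilbert--Schmidt norm.

\begin{theorem}[Euclidean concentration] \label{thm: Euclidean}
Suppose that a random vector $x \in \R^n$ has independent subgaussian coordinates
with mean $0$ and variance $1$. Then every linear map $A : \R^n \to H$ satisfies
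$$
\Prob{ \big| \norm{Ax}_H - \norm{A}_\HS \big| > t }
\le 2 \exp\Big( -\frac{c_0 t^2}{\norm{A}_\op^2} \Big),
\qquad t \ge 0,
$$
with a constant $c_0>0$ determined by the bound on the subgaussian norms of the coordinates.
\end{theorem}

\subsection{Main results}

Let $n$ and $d$ be arbitrary positive integers. By a \emph{simple random tensor} we mean
$$
X = x_1 \otimes \cdots \otimes x_d \in \R^{n^d},
$$
where the $nd$ coordinates of the factors $x_1, \ldots, x_d \in \R^n$ are independent
and have mean $0$ and variance $1$.
Vershynin \cite[Theorems~1.3 and 1.4]{V} proved the following tensor versions of the two
theorems above, and showed that the factor $d n^{d-1}$ in them cannot be improved.
Our contribution is a simpler proof.

\begin{theorem}[Convex concentration for random tensors] \label{thm: convex tensor}
Suppose that the factors of a simple random tensor $X$ have a.s.\ bounded coordinates.
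Then every convex Lipschitz function $f$ on $(\R^{n^d}, \norm{\cdot}_2)$ satisfies
$$
\Prob{ \abs{f(X) - \E f(X)} \ge t }
\le 2 \exp\Big( -\frac{c t^2}{d n^{d-1} \norm{f}_\Lip^2} \Big),
\qquad 0 \le t \le 2 n^{d/2} \norm{f}_\Lip,
$$
with a constant $c>0$ determined by the bound on the coordinates.
\end{theorem}

\begin{theorem}[Euclidean concentration for random tensors] \label{thm: Euclidean tensor}
Suppose that the factors of a simple random tensor $X$ have subgaussian coordinates.
Then every linear map $A : \R^{n^d} \to H$ satisfies
$$
\Prob{ \big| \norm{AX}_H - \norm{A}_\HS \big| \ge t }
\le 2 \exp\Big( -\frac{c t^2}{d n^{d-1} \norm{A}_\op^2} \Big),
\qquad 0 \le t \le 2 n^{d/2} \norm{A}_\op,
$$
with a constant $c>0$ determined by the bound on the subgaussian norms of the coordinates.
\end{theorem}

The trivial cases where $f$ is constant or $A=0$ are excluded from all four statements.

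\begin{remark}[The range of $t$]
We have stated the theorems in the wider ranges of \cite[Remark~1.5]{V}.
They contain the ranges $t \le 2 (\E \abs{f(X)-f(0)}^2)^{1/2}$ and $t \le 2 \norm{A}_\HS$
of the original statements, because $\E \norm{X}_2^2 = n^d$ and
$\norm{A}_\HS \le n^{d/2} \norm{A}_\op$.
The proof in fact gives a bound for every $t \ge 0$; see \eqref{eq: all t}.
\end{remark}

\subsection{Related results}

The proofs in \cite{V} expose the factors one at a time. They bound the moment generating
functions of the resulting increments on an event where all partial products of the norms
$\norm{x_k}_2$ are under control. A maximal inequality, proved by a dyadic decomposition,
shows that this event is likely.
The Euclidean case needs a second, longer argument, which works with $f^2$, estimates the moment
generating function of a quadratic form, and changes the exponential parameter at each step
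according to a nonlinear recursion.
A shortcut through separately convex functions is mentioned in \cite[Remark~1.7]{V},
for Theorem~\ref{thm: convex tensor} only.

Sambale \cite{Sambale} and Zhao \cite{Zhao} study heavier-tailed coordinates, and they too
estimate martingale increments on a good event.
Bamberger, Krahmer and Ward \cite{BKW} use decoupling and Lata{\l}a's bounds for Gaussian chaoses.
Their estimates refine Theorem~\ref{thm: Euclidean tensor} for fixed $d$,
but have constants that depend on $d$.
Hu \cite{Hu} obtains convex concentration for a different model, the symmetric tensor
$x^{\otimes d}$, by a coupling method.

\subsection{Our approach}

We keep from \cite{V} the martingale obtained by averaging $f(X)$ over the factors
one by one, and the computation of the Lipschitz norm in a single factor.
Two observations replace the rest.

The first concerns the Euclidean case. An average of Euclidean functions need not be Euclidean,
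so Theorem~\ref{thm: Euclidean} does not apply to it. This is the obstacle that leads to the use
of $f^2$ in \cite[Section~1.4]{V}. But we can apply Theorem~\ref{thm: Euclidean}
\emph{before} averaging. Its conclusion is a bound on a seminorm, and such a bound passes to averages.
The convex and Euclidean cases then have the same proof.

The second is that the Lipschitz norms, which are products of the $\norm{x_k}_2$, need not
be bounded simultaneously. A recursion for $L^p$ norms asks only for their
$L^p$ norms, and these factor by independence.

The tools behind these observations are known.
Subgaussian norms taken in one variable at a time appear in the extensions of McDiarmid's
inequality by Kontorovich \cite{Kontorovich} and by Maurer and Pontil \cite{MP}, where they are
bounded uniformly in the other variables.
Recursions for squared $L^p$ norms of martingales come from uniform smoothness;
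see Rio \cite{Rio} and Ricard and Xu \cite{RX}.
Huang, Niles-Weed, Tropp and Ward \cite{HNTW} use such a recursion for products of random matrices,
and obtain a moment bound of the same shape as ours.
Those recursions multiply the squared $L^p$ norm of each increment by $p-1$, which for
subgaussian increments costs $p^2$ in total. To pay only $p$, we use
Lemma~\ref{lem: two-point}, a subgaussian form of Bonami's two-point inequality \cite{Bonami}.
Its proof is the classical comparison of binomial coefficients, and we claim no novelty for it.

\subsection{The rest of the paper}

Section~\ref{s: prelims} contains two elementary lemmas on subgaussian random variables.
The recursion is carried out in Section~\ref{s: moment}, and both theorems are deduced
in Section~\ref{s: proof}.

\section{Preliminaries} \label{s: prelims}

\subsection{A subgaussian seminorm}

For a random variable $Z$ with an independent copy $Z'$, let $\sigma(Z) \in [0,\infty]$ be the
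smallest number such that
\begin{equation} \label{eq: sigma}
\E (Z-Z')^{2j} \le j! \, \sigma(Z)^{2j} \quad \text{for all } j = 1, 2, \ldots
\end{equation}
Adding a constant to $Z$ does not change $\sigma(Z)$.
For a function of several independent random vectors, $\E_x$ and $\sigma_x$ are
computed with respect to $x$, the other vectors being fixed.

\begin{lemma}[Tails and averages] \label{lem: sigma}
\leavevmode
\begin{enumerate}
\item[(i)] If $b \in \R$, $r>0$ and $\Prob{\abs{Z-b} > t} \le 2 e^{-t^2/r^2}$ for all $t \ge 0$,
then $\sigma(Z) \le 3r$.
\item[(ii)] If $x$ and $y$ are independent and $G = G(x,y)$ is integrable, then
$\sigma_x(\E_y G) \le \E_y \sigma_x(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Integrating the tail gives $\E (Z-b)^{2j} \le 2 \, j! \, r^{2j}$. Therefore
$$
\norm{Z-Z'}_{L^{2j}} \le 2 \norm{Z-b}_{L^{2j}} \le 2\sqrt{2} \, (j!)^{1/(2j)} r.
$$

(ii) Let $x'$ be an independent copy of $x$. By Minkowski's integral inequality,
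with the norms taken over $(x,x')$,
$$
\big\| \E_y [G(x,y) - G(x',y)] \big\|_{L^{2j}}
\le \E_y \norm{G(x,y) - G(x',y)}_{L^{2j}}
\le (j!)^{1/(2j)} \E_y \sigma_x(G). \qedhere
$$
\end{proof}

\subsection{Moments of a subgaussian random variable}

The next bound will be iterated $d$ times, so it matters that the coefficient of $(\E Z)^2$
is exactly $1$.

\begin{lemma}[Mean and fluctuation] \label{lem: two-point}
For every integrable random variable $Z$ and every even integer $p \ge 2$,
$$
\norm{Z}_{L^p}^2 \le (\E Z)^2 + p \, \sigma(Z)^2.
$$
\end{lemma}

\begin{proof}
We may assume that $\sigma \coloneqq \sigma(Z)$ is finite. Put $a = \E Z$ and $m = p/2$.
For $0 \le j \le m$,
$$
\binom{2m}{2j} = \binom{m}{j} \prod_{i=1}^j \frac{2m-2i+1}{2i-1}
\le \binom{m}{j} \frac{p^j}{j!}.
$$
Since $Z = \E_{Z'}(a+Z-Z')$, Jensen's inequality gives $\E Z^p \le \E(a+Z-Z')^p$.
The odd moments of $Z-Z'$ vanish by symmetry, and the even ones obey \eqref{eq: sigma}. Hence
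$$
\E Z^p
\le \sum_{j=0}^m \binom{2m}{2j} a^{2(m-j)} \, j! \, \sigma^{2j}
\le \sum_{j=0}^m \binom{m}{j} a^{2(m-j)} (p\sigma^2)^j
= (a^2 + p\sigma^2)^m. \qedhere
$$
\end{proof}

\section{A moment inequality} \label{s: moment}

The following proposition takes us from one factor to $d$ factors.
It makes no reference to convexity or to Euclidean functions.

\begin{proposition}[Tensorization] \label{prop: moment}
Let $x_1, \ldots, x_d$ be independent random vectors in $\R^n$, let
$F = F(x_1, \ldots, x_d)$ be integrable, and let $K>0$. Assume that for each $k$,
\begin{equation} \label{eq: hypotheses}
\E \norm{x_k}_2 \le \sqrt{n}, \qquad
\sigma(\norm{x_k}_2) \le K, \qquad
\sigma_{x_k}(F) \le K \prod_{j \ne k} \norm{x_j}_2,
\end{equation}
where the last bound holds for all values of $(x_j)_{j \ne k}$.
Then, for every even integer $p \ge 2$,
$$
\norm{F - \E F}_{L^p}^2 \le (n + K^2 p)^d - n^d.
$$
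\end{proposition}

\begin{proof}
Subtracting a constant, we may assume that $\E F = 0$.
Let $F_k \coloneqq \E_{x_{k+1}, \ldots, x_d} F$, so that $F_0 = 0$, $F_d = F$ and
$\E_{x_k} F_k = F_{k-1}$.

Fix $x_1, \ldots, x_{k-1}$. Lemma~\ref{lem: sigma}(ii), \eqref{eq: hypotheses} and independence give
$$
\sigma_{x_k}(F_k) \le \E_{x_{k+1}, \ldots, x_d} \sigma_{x_k}(F)
\le K n^{(d-k)/2} \prod_{j<k} \norm{x_j}_2.
$$
So Lemma~\ref{lem: two-point}, applied to $F_k$ as a function of $x_k$, yields
$$
\big( \E_{x_k} F_k^p \big)^{2/p}
\le F_{k-1}^2 + K^2 p \, n^{d-k} \prod_{j<k} \norm{x_j}_2^2.
$$
Take the $L^{p/2}$ norm of both sides over $x_1, \ldots, x_{k-1}$, and use the triangle inequality.
By independence, the norm of the product is $\prod_{j<k} (\E \norm{x_j}_2^p)^{2/p}$.
By Lemma~\ref{lem: two-point} and \eqref{eq: hypotheses}, each of these factors is at most
$n + K^2 p$. Thus
$$
\norm{F_k}_{L^p}^2 \le \norm{F_{k-1}}_{L^p}^2 + K^2 p \, n^{d-k} (n + K^2 p)^{k-1}.
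$$
The last term equals $n^{d-k}(n+K^2p)^k - n^{d-k+1}(n+K^2p)^{k-1}$, so summing over
$k = 1, \ldots, d$ gives the claim.
\end{proof}

\section{Proof of Theorems~\ref{thm: convex tensor} and \ref{thm: Euclidean tensor}} \label{s: proof}

For Theorem~\ref{thm: convex tensor}, put $M \coloneqq \E f(X)$.
For Theorem~\ref{thm: Euclidean tensor}, put $f(z) \coloneqq \norm{Az}_H$ and
$M \coloneqq \norm{A}_\HS$.
In both cases we rescale so that $\norm{f}_\Lip = 1$ and write $F \coloneqq f(X)$.

\medskip

{\em Step 1. Concentration in one factor.}
We check \eqref{eq: hypotheses} with $K \coloneqq 3/\sqrt{c_0}$, where $c_0$ comes from
Theorem~\ref{thm: convex} in the convex case and from Theorem~\ref{thm: Euclidean}
in the Euclidean case.
When the other factors are fixed, the map $x_k \mapsto x_1 \otimes \cdots \otimes x_d$ is linear
and has operator norm $\prod_{j \ne k} \norm{x_j}_2$.
So $F$ is a convex (respectively, Euclidean) function of $x_k$ whose Lipschitz norm is at most
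this product. The corresponding theorem and Lemma~\ref{lem: sigma}(i) give the third bound
in \eqref{eq: hypotheses}; if $F$ is constant in $x_k$, that bound is trivial.
The second bound follows in the same way, since $\norm{\cdot}_2$ is convex, Euclidean and
$1$-Lipschitz. The first follows from $\E \norm{x_k}_2^2 = n$.

\medskip

{\em Step 2. Centering.}
In the convex case, $M = \E F$. In the Euclidean case, $F \ge 0$, and $M = \norm{F}_{L^2}$
because $\E XX^{\mathsf{T}} = \bigotimes_k \E x_k x_k^{\mathsf{T}}$ is the identity.
So in both cases $\abs{M - \E F} \le \norm{F - \E F}_{L^2}$.
For even $p \ge 2$, it follows that $\norm{F-M}_{L^p} \le 2 \norm{F - \E F}_{L^p}$, and
Proposition~\ref{prop: moment} gives
\begin{equation} \label{eq: moments}
\norm{F-M}_{L^p}^2
\le 4 \big[ (n + K^2 p)^d - n^d \big]
\le \frac{1}{4} \big[ (n + 16 K^2 p)^d - n^d \big].
\end{equation}
The last inequality holds term by term in the binomial expansion.

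\medskip

{\em Step 3. From moments to tails.}
Given $t \ge 0$, define $s \ge 0$ by $(n+s)^d = n^d + t^2$.
If $s \ge 32K^2$, choose an even integer $p \ge 2$ with $s/2 \le 16 K^2 p \le s$.
Then $\norm{F-M}_{L^p} \le t/2$ by \eqref{eq: moments}, and Markov's inequality gives
$\Prob{\abs{F-M} \ge t} \le 2^{-p} \le 2^{-s/(32K^2)}$. Consequently, for every $t \ge 0$,
\begin{equation} \label{eq: all t}
\Prob{\abs{F-M} \ge t} \le 2 \cdot 2^{-s/(32K^2)},
\qquad s = (n^d + t^2)^{1/d} - n,
\end{equation}
since the right-hand side exceeds $1$ when $s < 32K^2$.

Finally, let $t \le 2n^{d/2}$. We have $1 + t^2/n^d = (1+s/n)^d \le e^{sd/n}$, and
$\ln(1+v) \ge v/3$ for $0 \le v \le 4$ by concavity. Hence
$$
s \ge \frac{n}{d} \ln\Big( 1 + \frac{t^2}{n^d} \Big) \ge \frac{t^2}{3 d n^{d-1}}.
$$
Together with \eqref{eq: all t}, this proves both theorems with $c = (\ln 2)/(96K^2)$.
\qed

\end{document}
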